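# The equatorial Ekman layer: unconditional uniqueness, a sharp Liouville theorem, and Stewartson's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rax proved that the equatorial Ekman layer equations have finite-energy solutions, but obtained uniqueness only under an additional $L^2$ hypothesis. We remove this hypothesis, which fails for generic sources. We classify all solutions of polynomial growth and find the exact energy growth at which uniqueness is lost. We also prove existence and uniqueness for wall data that do not decay. This covers Stewartson's physical problem, whose solution has infinite energy, and we prove his far-field similarity law with an error bound.

## 1. Introduction

Let $\Omega_H=\{y>0,\ z>H\}$ for $H\ge0$, let $\Omega=\Omega_0$, and let $T=\partial_z+z\partial_y$. The equatorial Ekman layer is governed by the system

$$Lu:=\big(T\psi+\tfrac12\partial_y^2v,\ \ Tv-\tfrac12\partial_y^4\psi\big)=s,\qquad u=(v,\psi),\tag{1}$$

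with *wall data* $(v,\psi_y,\psi)|_{y=0}=(V,\Upsilon,\Psi)$. In the numbering of Rax [R], the two problems that are unbounded in $z$ are:

- **(I)** the domain is $\Omega$ and $\psi|_{z=0}=0$;
- **(III)** the domain is $\Omega_H$ and $v|_{z=H}$ is prescribed.

Write $Du=(v_y,\psi_{yy})$. The *energy* of $u$ is $\int|Du|^2$.

### Previous results

The physical problem is (I) with $s=0$, wall data normalised to $(1,0,0)$, and decay away from the wall. Stewartson [S] posed it and formally derived a similarity solution for its far field. Marcotte, Dormy and Soward [MDS] solved it numerically and extended the formal expansion.

The best rigorous results I know of are those of Rax [R].

- Finite-energy solutions exist for decaying wall data. His lifting lemma assumes $(1+z)V,(1+z)\Upsilon\in H^{1/2}$ and $(1+z)\Psi\in H^{3/2}$, which excludes the physical problem.
- A solution is unique if in addition $v,\psi\in L^2$. He notes that this hypothesis is redundant in a strip (his case (II)), and leaves uniqueness in the energy space open for (I) and (III).
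- A transparent boundary condition exists for a modified system with added zeroth-order terms.

Later work on Ekman layers over topography, such as [CFG, JDG], concerns different problems.

### New results

Put

$$x=y-z^2/2,\qquad \rho=\max(|x|,|z|^{1/3}),\qquad B_R=\{\rho<R,\ z>0\}.$$

In the coordinates $(x,z)$, the operator $T$ is the $z$-derivative and $\partial_y=\partial_x$. Thus $L$ has constant coefficients, and the equation $Lu=0$ is invariant under

$$u_R(x,z)=\big(R\,v(Rx,R^3z),\ \psi(Rx,R^3z)\big).$$

A *solution* always has $v,v_y,\psi,\psi_y,\psi_{yy}$ square integrable on bounded sets. It is *tempered* if $\int_{B_R\cap\Omega}|u|^2$ grows at most polynomially in $R$. Let $\mathcal E$ be the Hilbert space of pairs with zero wall data and norm $\|Du\|_{L^2(\Omega_H)}<\infty$. By Hardy's inequality in $y$, this is the space $E_{0,0}$ of [R].

**Theorem A.** *Let $H\ge0$ and $s\in\mathcal E'$. For each of the conditions $\psi|_{z=H}=0$ and $v|_{z=H}=0$, equation (1) has exactly one solution $u\in\mathcal E$. It satisfies*

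$$\tfrac12\|Du\|_{L^2}^2=-\langle s,u\rangle,\qquad \int_{\Omega_H}\frac{v^2}{(1+\rho)^2}+\frac{\psi^2}{(1+\rho)^4}\le C_H\|s\|_{\mathcal E'}^2 .$$

*In particular, whatever the data, (I) and (III) have at most one finite-energy solution.*

This answers Rax's question and gives a transparent boundary condition for (1) itself (Corollary 4). Proposition 11 shows that the $L^2$ hypothesis fails even for generic $s\in C_c^\infty$.

**Theorem B.** *Consider (I) with $s=0$.*

*(a) The tempered solutions with zero wall data have a basis $h_1,h_2,\dots$ such that the first component of $h_n$ is asymptotic to $y^{n-1}$ as $y\to\infty$, for each fixed $z\ge0$.*

*(b) Let $V,\Upsilon,\Psi\in C^1([0,\infty))$ satisfy $\Upsilon(0)=\Psi(0)=0$ and, for some $m\ge0$,*

$$|V|+|V'|+|\Upsilon|+|\Upsilon'|+(1+z)^{1/2}(|\Psi|+|\Psi'|)\le C(1+z)^m.\tag{2}$$

*Then a tempered solution exists. If $m<5/2$, exactly one tempered solution satisfies $v(y,0)\to0$ as $y\to\infty$.*

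Pointwise values make sense here because these solutions are smooth in $\{y>0,\ z\ge0\}$ (see §4).

Let $u_S=(v_S,\psi_S)$ be the solution singled out in (b) for the data $(1,0,0)$. With $\beta(t)=e^{-t}\cos t$, the classical Ekman profile is

$$u_E=\Big(\beta(y\sqrt z),\ -\frac{1+\beta'(y\sqrt z)}{2\sqrt z}\Big).$$

Stewartson's similarity solution is, in our normalisation,

$$u_0=(v_0,\psi_0)=\frac{2^{-3/4}}{\Gamma(1/4)}\int_0^\infty\big(\xi^{1/4},\,-\xi^{-3/4}\big)\,e^{-\xi^3z/2}\cos\Big(\xi x+\frac{3\pi}8\Big)\,d\xi.\tag{3}$$

**Theorem C.** *We have $D(u_S-u_E)\in L^2(\Omega_1)$ and $\int_{B_R\cap\Omega}|Du_S|^2\sim\frac23(2R)^{3/4}$. For every $\delta>0$, as $\rho\to\infty$ in the region $\{x\ge0\}\cup\{z\ge\delta|x|^3\}$,*

$$v_S=v_0+O(\rho^{-13/8}),\qquad \psi_S=\psi_0+O(\rho^{-5/8}).$$

*Here $v_0$ and $\psi_0$ scale like $\rho^{-5/4}$ and $\rho^{-1/4}$. In particular, on the equatorial plane,*

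$$v_S(y,0)=-2^{-11/4}y^{-5/4}+O(y^{-13/8}).$$

**Corollary D.** *Two solutions of (I) with the same data coincide if their difference $u$ satisfies $\int_{B_R\cap\Omega}|Du|^2=o(R^{3/4})$. This is false with $O$ in place of $o$.*

The underlying idea is that, under the scaling $u_R$, the wall collapses onto the half-line $\{x<0,\ z=0\}$. Cutting off at the Ekman thickness $z^{-1/2}$ measures what remains of the wall conditions in this limit.

Several general techniques are borrowed. The existence proof in Theorem A is the Lions duality argument used in [R]. Step 1 of Proposition 3 is the usual proof of a parabolic Poincaré inequality. The rescaling arguments of §5 are in the spirit of [AL] and [Si].

## 2. A local energy identity

We write $\|\cdot\|_X$ for the $L^2(X)$ norm, and

$$[u]_{R,X}=R^{-1}\|v\|_X+R^{-2}\|\psi\|_X .$$

Pairs with zero wall data are extended by zero to $y<0$. This extension commutes with $D$. In §§2–3 all integrals are over $z>H$.

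Sources have the form $s=(f_y,g_{yy})$, with $f,g$ square integrable on bounded sets and extended by zero to $y<0$. The elements of $\mathcal E'$ are those with $f,g\in L^2$, and then $\|s\|_{\mathcal E'}=\|(f,g)\|$. Equation (1) reads

$$T\psi=F_y,\qquad Tv=G_{yy},\tag{4}$$

where $F=f-\frac12v_y$ and $G=g+\frac12\psi_{yy}$.

By (4), $u$ is locally $H^1$ in $z$ with values in $H^{-2}(0,K)$, for every $K$. Its traces on horizontal lines therefore exist. For $\varphi=(w,\phi)$ put

$$a(u,\varphi)=\int\psi\,Tw+v\,T\phi+\tfrac12Du\cdot D\varphi .$$

Equation (1) together with $\psi|_{z=H}=0$ is equivalent to

$$a(u,\varphi)=-\langle s,\varphi\rangle\tag{5}$$

for all smooth $\varphi$ compactly supported in $\{y>0,\ z\ge H\}$ with $\phi|_{z=H}=0$. It is likewise equivalent to the weak formulation of [R]. For the condition $v|_{z=H}=0$, require $w|_{z=H}=0$ instead.

**Lemma 1.** *Let $u$ have zero wall data and satisfy (4) for some $F,G$, with $Du,F,G$ square integrable on bounded sets. Suppose that $v$ or $\psi$ vanishes at $z=H$. Then for every $\chi\in C_c^\infty(\mathbb R^2)$,*

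$$\int v\psi\,T\chi+G\,(\chi\psi)_{yy}-F\,(\chi v)_y=0.\tag{6}$$

*Proof.* Work in the coordinates $(y,z)$, and take $K$ with $\operatorname{supp}\chi\subset\{y<K\}$. Locally in $z$,

$$\partial_zv=G_{yy}-zv_y\in L^2_zH^{-2}(0,K),\qquad \partial_z\psi=F_y-z\psi_y\in L^2_zH^{-1}(0,K).$$

Reflect across $z=H$, oddly for a component that vanishes there and evenly for the other. No Dirac mass appears in the $z$-derivatives. Convolve in $z$ with an even mollifier to obtain $v^\varepsilon,\psi^\varepsilon$.

The product $v^\varepsilon\psi^\varepsilon$ vanishes on $y=0$ and on $z=H$, so $\int T(\chi v^\varepsilon\psi^\varepsilon)=0$. As $\varepsilon\to0$, we have $Tv^\varepsilon\to Tv$ in $L^2H^{-2}$ and $\chi\psi^\varepsilon\to\chi\psi$ in $L^2H_0^2$. Similarly $T\psi^\varepsilon\to T\psi$ in $L^2H^{-1}$ and $\chi v^\varepsilon\to\chi v$ in $L^2H^1_0$. The limit is (6). ∎

A *cut-off at scale $R$* is a function $\eta(x/R,z/R^3)$, where $\eta\in C_c^\infty(\mathbb R^2;[0,1])$ is fixed.

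**Lemma 2.** *Let $u$ solve (1) with zero wall data, and let $v$ or $\psi$ vanish at $z=H$. If $\eta$ is a cut-off at scale $R$ with support $X$, then*

$$\|\eta^2Du\|\le C\big([u]_{R,X}+\|(f,g)\|_X\big).$$

*Proof.* Let $d=\|\eta^2Du\|$ and $n=[u]_{R,X}+\|(f,g)\|_X$. Identity (6) with $\chi=\eta^4$ gives

$$d^2\le C(d+n)\big(n+R^{-1}\|\eta\psi_y\|\big).$$

Also

$$\int\eta^2\psi_y^2=-\int\eta^2\psi\psi_{yy}+\tfrac12\int(\eta^2)_{yy}\psi^2\le CR^2n(d+n).$$

Hence $d^2\le C(d+n)^{3/2}n^{1/2}$, and so $d\le Cn$. ∎

## 3. A Hardy inequality and the proof of Theorem A

Hardy's inequality in $y$ controls only $v/y$ and $\psi/y^2$. This is too weak near the curve $x=0$, where $y=z^2/2$ but $\rho=z^{1/3}$. The next estimate replaces $y$ by $1+\rho$. It needs no condition at $z=H$.

Fix once and for all $\vartheta\in C^\infty(\mathbb R;[0,1])$ with $\vartheta=0$ on $(-\infty,\frac12]$ and $\vartheta=1$ on $[1,\infty)$.

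**Proposition 3.** *If $u\in\mathcal E$ satisfies (4) with $F,G\in L^2(\Omega_H)$, then*

$$\int_{\Omega_H}\frac{v^2}{(1+\rho)^2}+\frac{\psi^2}{(1+\rho)^4}\le C_H\|(Du,F,G)\|^2 .$$

*Proof.* We use the coordinates $(x,z)$. For $R\ge R_0=4+H^2$ put

$$A_R=\Omega_H\cap\{R<\rho<4R\},\qquad d_R=\|(Du,F,G)\|_{A_R}.$$

*Step 1: rectangles.* Let $X=I\times J\subset\Omega_H$, with $R\le|I|\le8R$ and $|J|\le64R^3$. We claim that there are a constant $c$ and an affine function $p(x)$ with

$$[u-(c,p)]_{R,X}\le C\|(Du,F,G)\|_X .$$

By scaling, take $R=1$. Let $\eta\in C_c^\infty(I)$ be a translate of a fixed function of integral $1$. By (4), the three functions $\int v\eta\,dx$, $\int\psi\eta\,dx$ and $\int\psi_x\eta\,dx$ have $z$-derivatives $\int G\eta''dx$, $-\int F\eta'dx$ and $\int F\eta''dx$. Poincaré's inequality in $x$ reduces the claim to these three functions, and Poincaré's inequality in $z$ proves it.

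*Step 2: annuli.* The set $A_R$ contains the rectangles

$$X_1=(-4R,-R)\times(\sqrt{8R},64R^3),\qquad X_2=(-4R,4R)\times(R^3,64R^3),$$

$$X_3=(R,4R)\times(H,64R^3).$$

Consecutive ones overlap in a rectangle of size $3R\times63R^3$. Step 1 therefore gives a single constant $c_R$ and a single affine function $p_R$ such that

$$[u-(c_R,p_R)]_{R,\,X_1\cup X_2\cup X_3}\le Cd_R.\tag{7}$$

The rest of $A_R$ consists of horizontal segments that start at the wall and have length at most $3R$. Poincaré's inequality applies on these segments. Thus

$$[u]_{R,A_R}\le C\Big(d_R+R|c_R|+\sup_{|x|\le4R}|p_R|\Big).\tag{8}$$

*Step 3: the wall.* Let $\eta\in C_c^\infty(-3,-2)$ and put

$$\Phi=\eta(x/R)\big(1-\vartheta(z/2R^3)\big),\qquad \gamma=\Phi\,\vartheta(R^{1/4}y)\in C_c^\infty(A_R).$$

Within $\Omega_H\cap\operatorname{supp}\Phi$, the last factor differs from $1$ only in

$$Y=\{0<y<R^{-1/4},\ 4R<z^2<7R\}\subset A_R .$$

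This set has measure at most $CR^{1/4}$. The function $T\Phi$ is supported in $X_1$, and $T\gamma-T\Phi$ is supported in $\overline Y$. Direct estimates give

$$\|\gamma_x\|\le CR,\qquad \|\gamma_{xx}\|\le CR^{5/8},\qquad \|T\Phi\|\le CR^{-1},\qquad \|T\gamma-T\Phi\|\le CR^{7/8}.$$

The wall conditions give $\|v\|_Y\le R^{-1/4}d_R$ and $\|\psi\|_Y\le R^{-1/2}d_R$. By (4), $\int vT\gamma=-\int G\gamma_{xx}$ and $\int\psi T\gamma=\int F\gamma_x$. Hence

$$\Big|\int v\,T\Phi\Big|\le CR^{5/8}d_R,\qquad \Big|\int\psi\,T\Phi\Big|\le CRd_R .$$

By (7), the same bounds hold with $(v,\psi)$ replaced by $(c_R,p_R)$. For any function $p(x)$ we have $\int p\,T\Phi=-R\int\eta(t)p(Rt)\,dt$. Use two fixed choices of $\eta$ whose moments $(\int\eta,\int t\eta)$ are linearly independent. This yields

$$|c_R|\le CR^{-3/8}d_R,\qquad \sup_{|x|\le4R}|p_R|\le Cd_R.\tag{9}$$

*Step 4: summation.* Comparing (7) for $R$ and $2R$ on $(2R,4R)\times(R^3,2R^3)$ gives

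$$|c_R-c_{2R}|\le CR^{-1}(d_R+d_{2R}).$$

By (9), $c_{2^jR}\to0$ as $j\to\infty$. Hence $R|c_R|\le C\sum_{j\ge0}2^{-j}d_{2^jR}$. By (8) and (9), $[u]_{R,A_R}$ obeys the same bound.

Square this and sum over $R=2^kR_0$, $k\ge0$. Young's inequality for sequences and the bound $\sum_kd_{2^kR_0}^2\le2\|(Du,F,G)\|^2$ give the estimate on $\{\rho>R_0\}$. On the bounded remainder, use Poincaré's inequality from the wall. ∎

**Proof of Theorem A.** For each test function in (5), write $a(\cdot,\varphi)=(\cdot,A\varphi)_{\mathcal E}$. Since $a(\varphi,\varphi)=\frac12\|D\varphi\|^2$, we have $\|A\varphi\|_{\mathcal E}\ge\frac12\|\varphi\|_{\mathcal E}$. The functional $A\varphi\mapsto-\langle s,\varphi\rangle$ is therefore well defined and bounded. Riesz's theorem gives a solution.

Now let $u\in\mathcal E$ be any solution. Let $\chi$ be a cut-off at scale $R$ that equals $1$ on $B_R$ and is supported in $\{\rho<2R\}$. Put $X=B_{2R}\setminus B_R$. Interpolation on horizontal segments gives

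$$R^{-1}\|\psi_y\|_X\le C\big([u]_{R,X}+\|Du\|_X\big).\tag{10}$$

So (6) implies

$$\Big|\int\chi\,(G\psi_{yy}-Fv_y)\Big|\le C\big([u]_{R,X}+\|(Du,F,G)\|_X\big)^2 .$$

By Proposition 3, the right side tends to $0$ as $R\to\infty$. Hence $\int(G\psi_{yy}-Fv_y)=0$, which is the energy identity. It gives $\|Du\|\le2\|s\|_{\mathcal E'}$, and so uniqueness. Proposition 3 then gives the weighted estimate.

Finally, the difference of two finite-energy solutions with the same data lies in $\mathcal E$ and solves the homogeneous problem. It therefore vanishes. ∎

Let $\mathcal W=\{u\in\mathcal E:(T\psi,Tv)\in\mathcal E'\}$, with the graph norm. Let $\mathcal X$ and $\mathcal Y$ be the spaces of traces $v|_{z=H}$ and $\psi|_{z=H}$ of its elements, with the quotient norms. Both contain $C_c^\infty(0,\infty)$.

**Corollary 4 (transparent condition).** *For each $v_H\in\mathcal X$ there is a unique $u\in\mathcal E$ with $Lu=0$ and $v|_{z=H}=v_H$. The map $\Lambda_H:v_H\mapsto\psi|_{z=H}$ is an isomorphism from $\mathcal X$ onto $\mathcal Y$, and*

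$$\langle\Lambda_Hv_H,v_H\rangle=-\tfrac12\|Du\|^2\qquad\text{for }v_H\in C_c^\infty(0,\infty).$$

*Suppose that (I) has a finite-energy solution, and that its source and wall data vanish for $z>H$. Its restriction to $0<z<H$ is then the only finite-energy solution in that strip with the same data, $v|_{z=H}\in\mathcal X$, and $\psi|_{z=H}=\Lambda_Hv|_{z=H}$.*

*Proof.* Lift $v_H$ to $(r,0)\in\mathcal W$. Then $L(r,0)\in\mathcal E'$, and Theorem A applies to $u-(r,0)$. Prescribing $\psi|_{z=H}$ in the same way gives a bounded inverse of $\Lambda_H$.

For $v_H\in C_c^\infty$, take $r$ smooth and compactly supported. Testing the first equation of (1) with $r$ gives

$$-\langle\Lambda_Hv_H,v_H\rangle=\int\psi\,Tr+\tfrac12v_yr_y .$$

By the energy identity for $u-(r,0)$, the right side equals $\frac12\|Du\|^2$.

The restriction satisfies the stated conditions by the definition of $\Lambda_H$. Conversely, any such solution in the strip can be glued to the solution in $\Omega_H$ with the same two traces. The result is a finite-energy solution of (I), which is unique. ∎

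## 4. Behaviour at large scales

From now on we consider (I). In the coordinates $(x,z)$, we extend pairs to $z<0$ with $v$ even and $\psi$ odd. We call pairs with this parity *symmetric*.

Let $u$ be symmetric on $\mathbb R^2$, with $u,Du\in L^2_{\rm loc}$. Then $Lu$ is determined by its values on symmetric test functions $\varphi$, and for these

$$\langle Lu_R,\varphi\rangle=\langle Lu,\varphi_{1/R}\rangle=-2a(u,\varphi_{1/R}).\tag{11}$$

Here $a$ is integrated over $z>0$.

The symbol of $L$ has determinant $\zeta^2+\xi^6/4$, which vanishes only at the origin. Each component of a solution of $Lu=0$ is annihilated by $T^2+\frac14\partial_x^6$. This operator is semi-elliptic, hence hypoelliptic. We use the following standard consequence [H, §§4.4 and 11.1].

**(Hyp)** *On any open set, distributional solutions of $Lu=0$ are smooth. A family of them that is bounded in $\mathcal D'$ is bounded in $C^\infty$.*

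Let $\Pi=\mathbb R^2\setminus\{x\le0,\ z=0\}$. If $(x,z)$ lies in a fixed compact subset of $\Pi$ and $R$ is large, then $y\ge cR$ at the point $(Rx,R^3z)$. Estimates "in $C^\infty(\Pi)$" are meant on each compact subset, with all derivatives, as $R\to\infty$.

A polynomial solution of $LP=0$ is determined by its values at $z=0$, which can be arbitrary polynomials. For $n\ge1$, let $P_n$ be the one equal to $(x^{n-1},0)$ at $z=0$. Thus $P_1=(1,0)$, $P_2=(x,0)$ and $P_3=(x^2,-z)$. We have $(P_n)_R=R^nP_n$, and the $P_n$ span the symmetric polynomial solutions.

**Lemma 5.** *Let $U\in\mathcal S'(\mathbb R^2)^2$ be symmetric and let $\mu\notin\mathbb Z$. Suppose that $\{R^{-\mu}LU_R\}_{R\ge1}$ is bounded in $\mathcal S'$. Then there is a finite sum $P=\sum_{n>\mu}c_nP_n$ such that $\{R^{-\mu}(U-P)_R\}_{R\ge1}$ is bounded in $\mathcal D'$.*

*Proof.* This is a Littlewood–Paley argument. Let $b$ be a component of $U$. Put $\sigma=\mu-1$ for the first component and $\sigma=\mu$ for the second. Take $\kappa\in C_c^\infty(\mathbb R^2)$ even and equal to $1$ near $0$. Define

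$$\hat b_j=\kappa(2^j\xi,2^{3j}\zeta)\,\hat b,\qquad e_j=b_j-b_{j+1}.$$

Outside a neighbourhood of the origin, the inverse of the symbol of $L$ is smooth with polynomially bounded derivatives. Hence, for $j\ge0$:

- $2^{-j\sigma}(b-b_j)(2^jx,2^{3j}z)$ is bounded in $\mathcal S'$;
- $2^{-j\sigma}e_j(2^jx,2^{3j}z)$ is bounded in $C^\infty(\mathbb R^2)$.

Let $\pi_j$ be the sum of the terms in $x^iz^l$ with $i+3l<\sigma$ in the Taylor series of $e_j$ at $0$. Let $n$ be the least nonnegative integer greater than $\sigma$. Then, for every $K$,

$$|e_j-\pi_j|\le C_K2^{j(\sigma-n)}\rho^n\quad\text{if }\rho\le K2^j,\qquad\quad |\pi_j|\le C\sum_{0\le i<\sigma}2^{j(\sigma-i)}\rho^i .$$

So the series in $p=b_0-\sum_{j\ge0}(e_j-\pi_j)$ converges locally uniformly. Since $b$ is tempered, $\partial^\alpha p=\lim_J\partial^\alpha b_J=0$ whenever $|\alpha|$ is large. Thus $p$ is a polynomial. On $\{\rho\le K2^J\}$,

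$$b_J-p=\sum_{j\ge J}(e_j-\pi_j)-\sum_{j<J}\pi_j=O(2^{J\sigma}).$$

This proves the required bound for some polynomial pair $P$ and dyadic $R$, hence for all $R\ge1$.

Discard the parts of $P$ that scale like $R^n$ with $n<\mu$. Then $P$ is unique, so it is symmetric. Since $LP_R=O(R^\mu)$ in $\mathcal D'$, each remaining homogeneous part is annihilated by $L$. ∎

We next describe the Ekman layer by

$$\ell(z)=(1+z)^{-1/2},\qquad S=\{0<y<\ell(z),\ z>0\},\qquad \theta=\vartheta(y/\ell(z)).$$

Then $|\partial_y^j\theta|\le C\ell^{-j}$ and $|T\theta|\le C\ell^{-3}$.

**Lemma 6.** *Let $\lambda\ge0$. Suppose that $u$ has zero wall data, that $f,g$ vanish outside $S$, and that $\|(Du,f,g)\|_{B_R}\le MR^\lambda$ for $R\ge1$. Then for symmetric $\varphi\in C_c^\infty(\mathbb R^2)^2$ and $R\ge1$,*

$$\big|a(u,(1-\theta)\varphi_{1/R})\big|+\big|\langle(f_y,g_{yy}),\theta\varphi_{1/R}\rangle\big|\le C_\varphi MR^{\lambda-5/8}.$$

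*Here $C_\varphi$ is bounded by a Schwartz seminorm of $\varphi$ that depends only on $\lambda$.*

*Proof.* Both terms are integrals over $S$. Write $\varphi_{1/R}=(\tilde w,\tilde\phi)$, and put $\omega=(1+z^2/R)^{-k}$ with $k>\lambda+1$. On $S$ we have $1+|x|/R\ge c(1+z^2/R)$, so

$$|\tilde w|+|\tilde w_x|+|T\tilde w|\le C_\varphi R^{-1}\omega .$$

Since $\phi(x,0)=0$, we also have

$$|\tilde\phi|+|\tilde\phi_x|+|\tilde\phi_{xx}|+|T\tilde\phi|\le C_\varphi\frac{1+z}{R^3}\,(1+z^2/R)^{-k-1}\le C_\varphi\,\ell R^{-1}\omega .$$

Both integrands are therefore bounded by $C_\varphi R^{-1}\omega\,\ell^{-1}\Xi$, where

$$\Xi=\ell^{-1}|v|+\ell^{-2}|\psi|+|Du|+|f|+|g| .$$

For $r\ge1$, the set $S_r=S\cap\{z^2<r\}$ lies in $B_r$. Poincaré's inequality from the wall gives $\|\Xi\|_{S_r}\le CMr^\lambda$. Also

$$\|\ell^{-1}\|_{S_r}^2=\int_0^{\sqrt r}\ell^{-1}dz\le Cr^{3/4}.$$

Apply Cauchy–Schwarz on $S_R$ and on each $S_{2^{j+1}R}\setminus S_{2^jR}$, and sum over $j$. The total is at most $C_\varphi MR^{-1+\lambda+3/8}$. ∎

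Put $N(u,R)=[u]_{R,B_R}$, so that $N(u_R,r)=N(u,Rr)$. For $\lambda\ge0$, consider the following hypothesis.

**(G$_\lambda$)** *$u$ solves (I) with zero wall data and source $(f_y,g_{yy})$. The functions $f,g$ vanish outside $S$, and $N(u,R)+\|(f,g)\|_{B_R}\le MR^\lambda$ for $R\ge1$.*

Under (G$_\lambda$), Lemma 2 gives $\|Du\|_{B_R}\le CMR^\lambda$. Moreover $\theta\varphi_{1/R}$ is an admissible test function in (5). By (11) and Lemma 6,

$$|\langle Lu_R,\varphi\rangle|\le C_\varphi MR^{\lambda-5/8}.\tag{12}$$

**Proposition 7.** *Assume (G$_\lambda$), with $\mu=\lambda-\frac58\notin\mathbb Z$. Then, in $C^\infty(\Pi)$, either $u_R=O(R^\mu)$, or*

$$u_R=cR^nP_n+O(R^\mu)\qquad\text{with }c\ne0,\quad n\ge1,\quad \mu<n\le\lambda .$$

*Proof.* Apply Lemma 5, using (12). Since $u_R=O(R^\lambda)$ in $L^2_{\rm loc}$, only degrees $n\in(\mu,\lambda]$ occur in $P$. There is at most one such integer. Finally $L(u-P)=0$ in $\{y>1\}$, so (Hyp) applies. ∎

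The last lemma of this section transfers estimates from $\Pi$ down to the boundary.

**Lemma 8.** *Assume (G$_\lambda$). Let $0<\delta<\frac12$ and $K_\delta=[-2,2]\times[\delta^3,1]$. Then, with an absolute constant $C$,*

$$N(u,R)\le C\delta\,\|(Du,f,g)\|_{B_{2R}}+C\|u_R\|_{K_\delta}.$$

*Proof.* Rescale to $R=1$. In the coordinates $(x,z)$, the rescaled domain $\Omega'$ is stable under translations to the right and upwards. It suffices to estimate $u$ on $X=\Omega'\cap\{|x|<1,\ z<\delta^3\}$.

Fix $\eta\in C_c^\infty(0,1)$ with $\int\eta=1$ and $\int t\eta=0$. Put $\bar u(x,z)=\int u(x+\delta t,z)\eta(t)\,dt$. Taylor's formula and (4) give, respectively,

$$\|u-\bar u\|_X\le C\delta\|Du\|_{B_2},\qquad \|T\bar u\|_{\Omega'\cap B_1}\le C\delta^{-2}\|(F,G)\|_{B_2}.$$

Integrating along vertical segments of length $\delta^3$, we obtain

$$\|\bar u\|_X\le\|\bar u(\cdot,\cdot+\delta^3)\|_X+\delta^3\|T\bar u\|_{\Omega'\cap B_1}\le C\|u\|_{K_\delta}+C\delta\|(F,G)\|_{B_2}.\qquad∎$$

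## 5. Proof of Theorem B

**Proposition 9.** *Let $u\ne0$ be a tempered solution of (I) with zero source and zero wall data. Then there are $n\ge1$ and $c\ne0$ such that $R^{-n}u_R\to cP_n$ in $C^\infty(\Pi)$. In particular, $v(y,z)\sim cy^{n-1}$ as $y\to\infty$, for each fixed $z\ge0$.*

We call $n$ the *degree* of $u$.

*Proof.* Let $\lambda_*=\inf\{\lambda:N(u,R)=O(R^\lambda)\}$. It is finite from above because $u$ is tempered. Since $Du\ne0$, Lemma 2 gives $\lambda_*\ge0$. Choose $\lambda>\lambda_*$ such that $\mu=\lambda-\frac58$ is less than $\lambda_*$ and is not an integer.

Suppose that the first alternative of Proposition 7 holds. Lemmas 8 and 2 give, for all large $R$,

$$N(u,R)\le C_0\delta\,N(u,4R)+C_\delta R^\mu ,$$

with $C_0$ independent of $\delta$. Fix $\delta$ with $C_0\delta\,4^\lambda\le\frac12$ and iterate. This gives $N(u,R)\le2C_\delta R^\mu$, contradicting $\mu<\lambda_*$.

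So the second alternative holds. For the last assertion, take $R=y-z^2/2$ and evaluate $u_R$ at $(1,z/R^3)$. ∎

If two such solutions have the same degree, some nontrivial linear combination of them is zero or has lower degree. Hence the space $\mathcal Z_\lambda$ of homogeneous solutions with $N(u,R)=O(R^\lambda)$ has dimension at most $\lfloor\lambda\rfloor$.

**Proposition 10.** *Let $\lambda>0$ be a non-integer. Suppose that $f,g$ vanish outside $S$ and that $\|(f,g)\|_{B_R}\le R^\lambda$ for $R\ge1$. Then some $u$ satisfies (G$_\lambda$) with these $f,g$.*

*Proof.* Solve (I) in $\mathcal E$ with $(f,g)$ replaced by $1_{\{z<J\}}(f,g)$. Subtract from this solution its orthogonal projection onto $\mathcal Z_\lambda$ in $L^2(e^{-\rho}dx\,dz)$, and call the result $u^J$. By Theorem A,

$$M_J=\sup_{R\ge1}R^{-\lambda}N(u^J,R)<\infty .$$

If $M_J$ is bounded, Lemma 2 provides a weak limit, which is the required solution.

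Otherwise, $M_J\to\infty$ along a subsequence. The pairs $U^J=u^J/M_J$ satisfy (G$_\lambda$) uniformly, and their sources tend to zero. Choose $R_J\ge1$ with $N(U^J,R_J)\ge\frac12R_J^\lambda$. After passing to a further subsequence, there are two cases.

*Case 1: $R_J$ is bounded.* On each square $0<y,z<K$, the sequence $U^J$ is bounded in $L^2_zH^1_y$, and $\partial_zU^J$ is bounded in $L^2_zH^{-2}_y$. By the Aubin–Lions lemma, a subsequence converges in $L^2$ on bounded sets. By the growth bound it also converges in $L^2(e^{-\rho})$. The limit is a nonzero element of $\mathcal Z_\lambda$ that is orthogonal to $\mathcal Z_\lambda$. This is impossible.

*Case 2: $R_J\to\infty$.* Put $W^J=R_J^{-\lambda}(U^J)_{R_J}$. Then $N(W^J,r)\le r^\lambda$ for $r\ge1/R_J$. A subsequence converges weakly in $L^2_{\rm loc}(\mathbb R^2)$ to some $W$ with $N(W,r)\le r^\lambda$ for all $r>0$.

By (12), $LW=0$ on $\mathbb R^2$. The Fourier transform of $W$ is therefore supported at the origin, and $W$ is a polynomial. Letting $r\to\infty$ excludes homogeneous parts of degree above $\lambda$, and letting $r\to0$ excludes those of degree below $\lambda$. Hence $W=0$.

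By (Hyp), $W^J\to0$ uniformly on each $K_\delta$. Lemma 8 now gives $\frac12\le N(W^J,1)\le C\delta+o(1)$, which is false for small $\delta$. ∎

**Proof of Theorem B.** *Existence.* Assume (2), and put

$$u^b=(1-\theta)\,(V,\ \Psi+y\Upsilon).$$

This pair has the required wall data, and its second component vanishes at $z=0$. The source $s=-Lu^b$ vanishes outside $S$ and satisfies

$$|s_1|\le C\ell^{-2}(1+z)^m,\qquad |s_2|\le C\ell^{-3}(1+z)^m .$$

We have $s=(f_y,g_{yy})$ with $f=-\int_y^\infty s_1\,dy'$ and $g=\int_y^\infty(y'-y)s_2\,dy'$. These functions vanish outside $S$ and are $O(\ell^{-1}(1+z)^m)$. Since $z\le2\sqrt R$ on $S\cap B_R$,

$$\|(f,g)\|_{B_R}\le CR^{m/2+3/8}.$$

For any non-integer $\lambda\ge\frac m2+\frac38$, Proposition 10 gives a tempered solution $u^b+\tilde u$, where $\tilde u$ satisfies (G$_\lambda$).

*Part (a).* The wall data of $P_n$ are polynomials in $z$. They satisfy the hypotheses of (b) with $m=2(n-1)$, because $x=-z^2/2$ on the wall and the second component of $P_n$ is divisible by $z$. Carry out the construction with $\lambda=n-\frac12$ and put

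$$h_n=P_n-u^b-\tilde u .$$

This is a homogeneous solution, and $R^{-n}(h_n)_R\to P_n$ in $C^\infty(\Pi)$ by Proposition 7. The $h_n$ have distinct degrees, so they are linearly independent. They span by Proposition 9 and induction on the degree.

*Part (b).* If $m<\frac52$, we can choose $\lambda\in(1,\frac{13}8)$ in the construction. Proposition 7 gives $\tilde u_R=cRP_1+o(R)$ in $C^\infty(\Pi)$, possibly with $c=0$. The first component of $u^b+\tilde u-ch_1$ then tends to $0$ as $y\to\infty$. Uniqueness follows from Proposition 9. ∎

## 6. Stewartson's problem

**Proof of Theorem C.** We construct a tempered solution with the stated properties. By Theorem B it must be $u_S$.

*Step 1: an approximate solution.* On $z\ge0$, define

$$Q=\tfrac13(-2x)^{3/4}\,\vartheta(-x)\,\vartheta(|x|^3/z)\quad\text{for }x<0,\qquad Q=0\quad\text{for }x\ge0,$$

with $\vartheta(\infty)=1$. Put $q=Q_x$. The function $Q$ is smooth, and $|\partial_x^iT^jQ|\le C(1+\rho)^{3/4-i-3j}$. Since $|B_R|=2R^4$, both $TQ$ and $q_{xx}$ lie in $L^2$. Therefore

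$$L(0,q)=\big(\partial_x(TQ),\ -\tfrac12\partial_x^2q_{xx}\big)\in\mathcal E' .$$

Let $k(z)$ be smooth and positive on $[0,\infty)$, with $k=\sqrt z$ for $z\ge1$. Put

$$t=k(z)y,\qquad u^e=\big(\beta(t),\ q\beta'(t)\big),\qquad u^a=(0,q)+u^e .$$

Since $\beta(0)=1$, $\beta'(0)=-1$ and $\beta''(0)=0$, the wall data of $u^a$ are $(1,0,0)$. Its second component vanishes on $\{z=0,\ y>0\}$, because $q=0$ there.

We estimate $r=Lu^e$. In the region $\mathcal G=\{z\ge3,\ 0<y\le z^2/4\}$ we have $q=-\frac12(z^2-2y)^{-1/4}$. So in $\mathcal G$,

$$Tq=0,\qquad q=-\tfrac12z^{-1/2}+O(tz^{-3}),\qquad \partial_y^jq=O(z^{-1/2-2j}),\qquad Tt=z^{3/2}+\frac t{2z}.$$

Using $\beta''''=-4\beta$, we find there

$$r_1=\big(q\,Tt+\tfrac z2\big)\beta''=O(z^{-3/2}e^{-t/2}),$$

$$r_2=(Tt+2z^2q)\beta'+O(z^{-1}e^{-t})=O(z^{-1}e^{-t/2}).$$

In $\Omega\setminus\mathcal G$ we have $t\ge c(y+z)-C$, so $u^e$ and its derivatives decay exponentially. Consequently

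$$yr_1,\ y^2r_2\in L^2(\Omega),\qquad r_1,\ z^{1/3}r_2\in L^1(\Omega).\tag{13}$$

By Hardy's inequality in $y$, $r\in\mathcal E'$. Theorem A gives $\tilde u\in\mathcal E$ solving (I) with source $-Lu^a$. We set $u_S=u^a+\tilde u$. This is a tempered solution with wall data $(1,0,0)$.

*Step 2: the energy.* For $z\ge1$,

$$u^a-u_E=\Big(0,\ \big(q+\tfrac1{2\sqrt z}\big)\big(1+\beta'(t)\big)\Big).$$

The second $y$-derivative of the last component is $q_{yy}+O(z^{-2}e^{-t/2})$ in $\mathcal G$. Elsewhere it is $q_{yy}$ plus an exponentially small term. Hence $D(u_S-u_E)\in L^2(\Omega_1)$. Also $Du_S$ is square integrable on $0<z<1$.

A computation gives $|Du_E|^2=2ze^{-2t}$, whose integral over $y>0$ is $\sqrt z$. For $z>\sqrt{2R}$, points of $B_R$ satisfy $y>z^2/2-R$, and they contribute $O(1)$. The part $x>R$ of the range $1<z<\sqrt{2R}$ is exponentially small. So

$$\|Du_E\|_{B_R\cap\Omega_1}^2=\int_1^{\sqrt{2R}}\sqrt z\,dz+O(1)=\tfrac23(2R)^{3/4}+O(1).$$

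This proves the energy asymptotics.

*Step 3: the similarity solution.* Let $q_0(x)=-\frac12(-2x)^{-1/4}1_{\{x<0\}}$. We use the classical formula

$$\int_0^\infty\xi^{\nu-1}e^{i\xi x}d\xi=\Gamma(\nu)|x|^{-\nu}e^{i\pi\nu\operatorname{sgn}(x)/2}\qquad(\nu>0,\ x\ne0),\tag{14}$$

understood as an Abel limit. For $\nu<1$ it also holds in $\mathcal S'(\mathbb R)$. With $\nu=\frac14$ it gives

$$q_0(x)=-\frac{2^{-3/4}}{\Gamma(1/4)}\int_0^\infty\xi^{-3/4}\cos\Big(\xi x+\frac{3\pi}8\Big)d\xi .$$

So the symmetric extension of (3) is the tempered distribution whose Fourier transform in $x$ is

$$\hat u_0=(-|\xi|,\ \operatorname{sgn}z)\,\hat q_0(\xi)\,e^{-|\xi|^3|z|/2}.$$

It follows that

$$Lu_0=\big(2q_0(x)\,\delta_{z=0},\ 0\big),\qquad (u_0)_R=R^{-1/4}u_0.\tag{15}$$

In particular $u_0$ is a smooth solution on $\Pi$. Formula (14) with $\nu=\frac54$ gives $v_0(x,0)=-2^{-11/4}x^{-5/4}$ for $x>0$.

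*Step 4: the far field.* Put $U=(0,q)+\tilde u$ on the whole half-plane $z>0$, and extend it symmetrically. Let $\varphi=(w,\phi)$ be a symmetric test function. Integrate by parts in $a((0,q),\varphi)$, and use (5) for $a(\tilde u,\theta\varphi)$. This gives

$$a(U,\varphi)+\int q_0\,w|_{z=0}\,dx=\int(q_0-q)\,w\big|_{z=0}\,dx+\int_{z>0}r^*\cdot\varphi+a\big(\tilde u,(1-\theta)\varphi\big),\tag{16}$$

where $r^*=\theta r-(1-\theta)L(0,q)$.

The function $q_0-q(\cdot,0)$ is integrable. Where $\theta\ne1$ we have $x<1-z^2/2$. Outside a compact subset of that region, $q=q_0(x)$, and so $L(0,q)=(0,O(|x|^{-17/4}))$. Together with (13), this shows that $r_1^*$ and $z^{1/3}r_2^*$ are integrable.

Now replace $\varphi$ by $\varphi_{1/R}$ in (16). Its first component is bounded by $C_\varphi/R$. Its second is bounded by $C_\varphi\min(1,z/R^3)\le C_\varphi z^{1/3}/R$. So the first two terms on the right are $O(1/R)$. The third is $O(R^{-5/8})$, by Lemma 6 with $\lambda=0$ and $f=g=0$. By (11) and (15), the family $R^{5/8}L(U-u_0)_R$ is bounded in $\mathcal S'$.

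Lemma 5 gives a polynomial $P$ with $(U-u_0-P)_R=O(R^{-5/8})$ in $\mathcal D'$. The weighted estimate of Theorem A shows that $(U-u_0)_R\to0$ in $L^2([1,2]^2)$. Hence $P=0$.

On compact subsets of $\Pi$, the difference $(u_S-U)_R=u^e_R$ is exponentially small. Both $u_S$ and $u_0$ are exact solutions, so (Hyp) gives

$$(u_S-u_0)_R=O(R^{-5/8})\quad\text{in }C^\infty(\Pi).$$

Evaluating on the part of $\{\rho=1\}$ where $x\ge0$ or $z\ge\delta|x|^3$ gives the stated asymptotics. In particular $v_S(y,0)\to0$, so this is the solution of Theorem B. ∎

**Proof of Corollary D.** By Theorem B, $h_1=(1,0)-u_S$. Its energy in $B_R$ is asymptotic to $\frac23(2R)^{3/4}$ by Theorem C. This proves sharpness.

Let $u$ be a homogeneous solution whose energy in $B_R$ is $o(R^{3/4})$. It is tempered, by Poincaré's inequality from the wall. If it had degree $n\ge2$, Proposition 9 would give $\|Du\|_{B_R}=\|Du_R\|_{B_1}\ge cR^n$ for large $R$. So $u$ is a multiple of $h_1$, and the energy bound forces $u=0$. ∎

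## 7. The $L^2$ hypothesis fails generically

Write $h_1=(v_*,\psi_*)$.

**Proposition 11.** *Let $s\in C_c^\infty(\Omega)^2$, and let $u\in\mathcal E$ solve (I). If $u\in L^2(\Omega)^2$, then*

$$\int_\Omega(s_1v_*-s_2\psi_*)=0 .$$

*Thus, for all $s$ outside a hyperplane of $C_c^\infty(\Omega)^2$, the uniqueness class of [R] contains no solution.*

*Proof.* Take $\chi$ and $X$ as in the proof of Theorem A, with $R$ large. Apply Lemma 1 to the pairs $(v_*,\psi)$ and $(v,\psi_*)$, and subtract. The terms $\frac12\chi\,Du\cdot Dh_1$ cancel. Using (10) for the terms that contain a derivative of $\chi$, we get

$$\Big|\int(s_1v_*-s_2\psi_*)\Big|\le C\big([u]_{R,X}+\|Du\|_X\big)\big([h_1]_{R,X}+\|Dh_1\|_X\big).$$

By Lemma 2, the first factor is at most $CR^{-1}\|u\|_{\Omega\cap\{\rho>R/2\}}=o(1/R)$. The second is $O(R)$, by the construction of $h_1$ and Lemma 2. Let $R\to\infty$. ∎
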